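\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of global strong convexity for a hyperbolic coefficient inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beilina and Klibanov showed that a Carleman weight makes a cost functional for the recovery of $c(x)$ in $c(x)u_{tt}=\Delta u$ strongly convex on an admissible set of any size. We give a short self-contained proof. The Taylor remainder of the equation has a factor which does not depend on time. Hence one integration by parts and a trace inequality replace the nonlinear Carleman estimate and the Volterra integrals of the original argument. The linear Carleman estimate is derived from three identities. Strong convexity is obtained for every admissible observation time, and for long times no regularization term is needed for convexity.
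\end{abstract}

\textbf{Key Words}: Coefficient inverse problem, wave equation, Carleman estimate, convexification.

\textbf{AMS subject classifications.} 35R30, 35L05.

\section{Introduction}

The subject of this paper is the Coefficient Inverse Problem (CIP) of finding $c(x)$ in the equation $c(x)u_{tt}=\Delta u$ from one boundary measurement. Following the method of \cite{BukhK}, Beilina and Klibanov \cite{BK} eliminated $c$ and obtained a nonlinear, nonlocal equation $Y(w)=0$. Their main result, Theorem 2 of \cite{BK}, concerns the Tikhonov functional of this equation with a Carleman weight. It states that the functional is strongly convex on an admissible set of arbitrary radius, once the parameter $\lambda$ of the weight is large. We give a simpler proof.

Short proofs of such theorems are known when the principal part of the equation is linear \cite{BKK,K15}. They do not apply here, because the principal part of $Y$ depends on $w(x,0)$. This produces a term $h(x,0)h_{tt}(x,t)$, where $h$ is the increment of $w$, while a hyperbolic Carleman estimate controls only first derivatives. The proof in \cite{BK}, which is the only one we know, has three layers. A linear Carleman estimate is quoted from \cite{Book}. A Carleman estimate with a nonlinear term is deduced from it by splitting $h(x,0)$ into $h(x,t)$ and a Volterra integral, with the help of a second result of \cite{Book}. Finally, $Y(w+h)^2$ is expanded term by term. A nonlinear Carleman estimate is also the tool of the later work \cite{KLN} on a related 1-d problem.

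Our observation is that the whole Taylor remainder of $Y$ is a product, one factor of which is the difference of two coefficients, see (\ref{factor}). This factor does not depend on $t$, so we keep it outside of the time integral. The nonlinearity is then smaller than the Carleman norm by a factor $\lambda^{-1/2}$. Section 4 contains this argument, which replaces the second and third layers. We also prove the linear estimate. Thus, the only outside facts used are the Sobolev embedding theorem and Gronwall's inequality.

The individual tools are not new. Integration by parts in $t$ is applied to the nonlinear term in \cite{BK} as well. Our derivation of the linear estimate is the classical conjugation argument \cite{H,LRS}, with a multiplier of Rellich--Morawetz type. Bounding a trace at $t=0$ by integrating the time derivative of a weighted square is a familiar step in stability proofs \cite{HIY,IY}, and in \cite{KLN} such a trace is part of the linear estimate. The combination of Carleman and energy estimates goes back to \cite{KM}; we use it without cut-off functions, as in \cite{HIY}.

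One point of the statement needs care. In \cite{BK} the time $T=T(\eta,x_0,\Omega)$ is chosen after a small parameter $\eta$, and no upper bound for it is written. We prove strong convexity and the $H^1$ lower bound of \cite{BK} for all admissible $T$. We prove its weighted lower bound over the entire time cylinder when $\eta T$ is small, which can always be arranged by the choice of $\eta$ and $T$. An example shows that this last bound is false if $T$ is arbitrary.

The results are stated in section 2 and proved in sections 3--5.

\section{The Coefficient Inverse Problem and Main Results}

Let $\Omega\subset\mathbb{R}^3$ be a bounded convex domain whose boundary is piecewise smooth. Put $Q_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$, and write $\|\cdot\|$ for the norm of $L_2(Q_T)$. Fix $x_0\notin\overline\Omega$ and set
\[
y=x-x_0,\qquad m=\min_{\overline\Omega}|y|^2>0,\qquad M=\max_{\overline\Omega}|y|^2 .
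\]
Given $b,K>0$, we work with coefficients $c\in C^1(\overline\Omega)$ such that
\begin{equation}\label{c}
1\le c\le 1+b,\qquad y\cdot\nabla c\ge0,\qquad |\nabla c|\le K\quad\text{in }\overline\Omega .
\end{equation}
We also fix $f\in H^7(\mathbb{R}^3)$ with $\Delta f\ge\xi>0$ in $\overline\Omega$.

\subsection{Coefficient Inverse Problem}

Suppose that $cu_{tt}=\Delta u$ in $Q_T$, $u(x,0)=f(x)$ and $u_t(x,0)=0$. The CIP asks for $c$, given $u$ and $\partial_\nu u$ on $S_T$. The function $\widetilde w=u_{tt}$ solves the same equation, has known Cauchy data on $S_T$, and satisfies $\widetilde w_t(x,0)=0$ and $c=\Delta f/\widetilde w(x,0)$.

Let $F\in H^6(Q_T)$ have these Cauchy data and satisfy $F_t(x,0)=0$. Then $w=\widetilde w-F$ obeys
\begin{equation}\label{bc}
w_t(x,0)=0,\qquad w|_{S_T}=\partial_\nu w|_{S_T}=0
\end{equation}
and solves $Y(w)=0$, where
\[
Y(w)=A(w)(w+F)_{tt}-\Delta(w+F),\qquad A(w)=\frac{\Delta f}{(w+F)(x,0)} .
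\]
This derivation serves only as motivation. Below $F$ is any function in $H^6(Q_T)$, so the data need not be exact, and nothing is assumed outside of $\Omega$.

\subsection{The Carleman estimate}

Let $\kappa=\kappa(m,M,b,K)\in(0,1)$ be the small number chosen in section 3. Take any $\eta$ with
\begin{equation}\label{eta}
0<\eta<\min(\kappa,\kappa^2/M),\qquad\text{and put } T_0=\kappa/\eta .
\end{equation}
Then $\eta T_0^2>M$. We use the weight $\varphi$ of \cite{BK} and an auxiliary weight $\rho$,
\[
\varphi=\exp\big(\lambda(|y|^2-\eta t^2)\big),\qquad
\rho=\varphi\exp\big(-\lambda\eta(t-T_0)_+^2\big),
\]
where $s_+=\max(s,0)$. In the basic case $T\le T_0$ the two weights coincide. In all cases
\begin{equation}\label{rho}
\rho\le\varphi\le\varphi(x,0)=\rho(x,0),\qquad \varphi^2\le\varphi(x,0)\,\rho .
\end{equation}
For a function $u$ denote
\[
E_u(t)=\int_\Omega\big(\lambda u_t^2+\lambda|\nabla u|^2+\lambda^3u^2\big)\rho^2dx,
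\qquad [u]^2=\int_0^TE_u(t)\,dt+E_u(T).
\]

\textbf{Theorem 1.} \emph{Assume (\ref{c}) and (\ref{eta}), and let $T>0$ and $L=c\partial_t^2-\Delta$. There are numbers $C_1,\lambda_1>1$, depending only on $\Omega,x_0,b,K,\eta,T$, such that}
\begin{equation}\label{carl}
[u]^2\le C_1\big(\|\varphi Lu\|^2+E_u(T)\big)
\end{equation}
\emph{for all $\lambda\ge\lambda_1$ and all $u\in C^2(\overline Q_T)$ satisfying (\ref{bc}). If $T\ge2T_0$, then the term $E_u(T)$ on the right can be omitted.}

\subsection{Strong convexity}

Let $H_0^6(Q_T)$ be the subspace of $H^6(Q_T)$ defined by (\ref{bc}). Recall that $H^6(Q_T)$ is continuously embedded in $C^3(\overline Q_T)$. For an arbitrary $R>0$ let $G$ be the set of all $w\in H^6_0(Q_T)$ such that $\|w\|_{H^6(Q_T)}\le R$ and
\[
\frac{\Delta f}{1+b}\le(w+F)(x,0)\le\Delta f,\qquad y\cdot\nabla A(w)\ge0\quad\text{in }\overline\Omega .
\]
The last condition becomes affine in $w$ after multiplication by $(w+F)^2(x,0)$. Hence $G$ is convex. As in \cite{BK}, we assume that
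\begin{equation}\label{N}
N=\eta T^2-M>0 .
\end{equation}
All coefficients $A(w)$, $w\in G$, satisfy (\ref{c}) with a common $K$. Indeed, $T>\sqrt M$, and the embedding theorem in $\Omega\times(0,\sqrt M)$ gives a bound $K$ which depends only on $\Omega,x_0,b,R,f$ and $F(\cdot,0)$. We use this $K$, so that $\kappa$ does not depend on $\eta$ or $T$.

For $d\in(0,m)$ let $P_d=\{(x,t)\in Q_T:|y|^2-\eta t^2>d\}$. The cost functional is
\[
J_{\lambda,\alpha}(w)=\|\varphi Y(w)\|^2+\alpha\|w\|^2_{H^6(Q_T)} .
\]
It is smooth on the open subset of $H_0^6(Q_T)$ where $(w+F)(x,0)>0$ in $\overline\Omega$. In particular, it has a Fr\'echet derivative $J'_{\lambda,\alpha}$ at each point of $G$.

\medskip
\textbf{Theorem 2.} \emph{Assume (\ref{eta}) and (\ref{N}), and put $T_*=\min(T,T_0)$. There are numbers $C_0>0$ and $\lambda_0>1$, depending only on $\eta$, $T$ and the data defining $G$, with the following property. Let $\lambda\ge\lambda_0$ and $\alpha\ge2C_0e^{-\lambda N}$. Then $J_{\lambda,\alpha}$ is strongly convex on $G$, and for all $w_1,w_2\in G$ and $h=w_2-w_1$}
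\begin{align}
&J_{\lambda,\alpha}(w_2)-J_{\lambda,\alpha}(w_1)-J'_{\lambda,\alpha}(w_1)h\notag\\
&\qquad\ge C_0\int_{Q_{T_*}}\big(\lambda h_t^2+\lambda|\nabla h|^2+\lambda^3h^2\big)\varphi^2dxdt+\frac\alpha2\|h\|^2_{H^6(Q_T)}\label{main}\\
&\qquad\ge C_0e^{2\lambda d}\|h\|^2_{H^1(P_d)}+\frac\alpha2\|h\|^2_{H^6(Q_T)} .\label{main2}
\end{align}
\emph{If $T\ge2T_0$, then both inequalities hold for every $\alpha\ge0$.}

\subsection{Discussion of Theorem 2}

For $T$ in the nonempty interval $\sqrt{M/\eta}<T\le\kappa/\eta$ we have $T_*=T$, and Theorem 2 is exactly Theorem 2 of \cite{BK}, except that $w_1$ need not be an interior point. Any prescribed value of $N$ is reached in this interval if $\eta$ is small enough. For larger $T$ the only change is the domain of integration in (\ref{main}). Some change of this kind is unavoidable.

\medskip
\textbf{Proposition 1.} \emph{Let $x_0=0$, and let $\Omega$ be the ball of radius $1/10$ centered at $(1,0,0)$. Let $b=6$, $R>0$, $F\equiv1$, and $\Delta f=4(2-|x|)^{-4}$ in $\overline\Omega$. Take any $\eta\in(0,1)$, any $C_0>0$, and any $T$ with $N\ge2+2/\eta$. Then $w_1=0$ is an interior point of $G$. For all large $\lambda$ and $\alpha=2C_0e^{-\lambda N}$, inequality (\ref{main}) with $Q_T$ in place of $Q_{T_*}$ fails for some $w_2\in G$.}

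\medskip
This proposition is not used in the proofs of Theorems 1 and 2.

\section{Proof of Theorem 1}

Here $C$ stands for various positive numbers depending on the parameters listed in the theorem, $\lambda\ge1$, and $E=E_u$. Let $\tau=\min(T,2T_0)$ and $p(t)=\eta t+\eta(t-T_0)_+$. Then $p(0)=0$, and $0\le p,p'\le3\kappa$ on $(0,\tau)$. Put $v=\rho u$. Since
\[
\rho u_t=v_t+2\lambda pv,\qquad \rho\nabla u=\nabla v-2\lambda yv,
\]
the quantities $E(t)$ and $\lambda\int_\Omega(v_t^2+|\nabla v|^2+\lambda^2v^2)dx$ are comparable, uniformly in $\lambda$. Differentiating once more, we get
\begin{equation}\label{conj}
\rho Lu=S+4\lambda B+2\lambda(1+cp')v,
\end{equation}
where
\[
S=cv_{tt}-\Delta v+4\lambda^2qv,\qquad q=cp^2-|y|^2,\qquad B=cpv_t+y\cdot\nabla v+v .
\]
The product rule gives three identities:
\begin{align*}
2cv_{tt}B={}&\partial_t\big(c^2pv_t^2+2cv_t(y\cdot\nabla v+v)\big)-\dv(cyv_t^2)\\
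&+(c+y\cdot\nabla c-c^2p')v_t^2,\\[2pt]
-2\Delta v\,B={}&\partial_t\big(cp|\nabla v|^2\big)+\dv\big(y|\nabla v|^2-2B\nabla v\big)\\
&+(1-cp')|\nabla v|^2+2pv_t\nabla c\cdot\nabla v,\\[2pt]
2qvB={}&\partial_t(cpqv^2)+\dv(yqv^2)\\
&+\big((3+cp')|y|^2-p^2(c+y\cdot\nabla c+3c^2p')\big)v^2 .
\end{align*}
Add the first two and $4\lambda^2$ times the third. This expresses $2SB$ as a sum of $\partial_t$ terms, divergences, and a quadratic form in $(v_t,\nabla v,\lambda v)$. For $p=p'=0$ the form is at least $v_t^2+|\nabla v|^2+12m\lambda^2v^2$, by (\ref{c}). For $0\le p,p'\le3\kappa$ its coefficients differ from those at $p=p'=0$ by $O(\kappa)$, with a constant depending only on $M,b,K$. We fix $\kappa$ so small that the form remains at least $\frac12(v_t^2+|\nabla v|^2)+m\lambda^2v^2$.

Integrate over $Q_\tau$. The divergences contribute nothing, since $v$ and its first derivatives vanish on $S_T$. The expressions under $\partial_t$ are continuous across $t=T_0$. They vanish at $t=0$, where $p=0$ and $v_t=0$. Therefore
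\[
\int_0^\tau E\,dt\le C\lambda\int_{Q_\tau}SB\,dxdt+CE(\tau).
\]
By (\ref{conj}), $16\lambda SB\le(S+4\lambda B)^2\le2\varphi^2(Lu)^2+C\lambda^2v^2$. The integral of $\lambda^2v^2$ is at most $\lambda^{-1}\int_0^\tau E\,dt$. Thus, for large $\lambda$,
\begin{equation}\label{short}
\int_0^\tau E\,dt\le C\|\varphi Lu\|^2+CE(\tau).
\end{equation}
If $T<2T_0$, then $\tau=T$ and the proof is finished.

Now let $T\ge2T_0=\tau$. The energy $W(t)=e^{-2\lambda\eta t^2}\int_\Omega(cu_t^2+|\nabla u|^2+u^2)dx$ satisfies
\[
W'\le2e^{-2\lambda\eta t^2}\int_\Omega(Lu+u)u_t\,dx\le2W+\int_\Omega\varphi^2(Lu)^2dx .
\]
By Gronwall's inequality, $W(t)\le C(W(s)+\|\varphi Lu\|^2)$ for $s\le t$. The definition of $\rho$ gives $W(s)\le CE(s)$ for $s\le T_0$, and $E(t)\le\lambda^3e^{-2\lambda\delta}W(t)$ for $t\ge\tau$, where $\delta=\eta T_0^2-M>0$. Use (\ref{short}), and then average over $s\in(0,T_0)$:
\[
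[u]^2\le C\|\varphi Lu\|^2+C\max_{[\tau,T]}E
\le C\|\varphi Lu\|^2+C\lambda^3e^{-2\lambda\delta}\big([u]^2+\|\varphi Lu\|^2\big).
\]
For large $\lambda$ this yields $[u]^2\le C\|\varphi Lu\|^2$. $\square$

\section{Proof of Theorem 2}

Now $C$ may also depend on $R,f,F$, but not on $\lambda,\alpha,w_1,w_2$. Denote
\[
c_i=A(w_i),\quad Y_i=Y(w_i),\quad h_0=h(x,0),\quad a=(w_1+F)(x,0),\quad U=(w_1+F)_{tt},
\]
and let $L=c_2\partial_t^2-\Delta$. The functions $1/a$, $U$, $Y_1$ and $\partial_tY_1$ are bounded by $C$, by the definition of $G$ and the embedding $H^6\subset C^3$.

Since $c_2(a+h_0)=c_1a$, we have $c_2-c_1=-c_2h_0/a$. Hence $|c_2-c_1|\le C|h_0|$ and
\[
Y_2-Y_1=c_2\Big(h_{tt}-\frac{U}{a}h_0\Big)-\Delta h,\qquad
Y'(w_1)h=c_1\Big(h_{tt}-\frac Uah_0\Big)-\Delta h .
\]
Subtracting, we obtain the factorization
\begin{equation}\label{factor}
Y_2-Y_1-Y'(w_1)h=(c_2-c_1)\Big(h_{tt}-\frac Uah_0\Big).
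\end{equation}
The left hand side of (\ref{main}) equals $D+\alpha\|h\|_{H^6(Q_T)}^2$, where
\[
D=\int_{Q_T}\Big((Y_2-Y_1)^2+2Y_1\big(Y_2-Y_1-Y'(w_1)h\big)\Big)\varphi^2dxdt .
\]
Put $X^2=\int_\Omega h_0^2\varphi^2(x,0)dx$. Since $(Y_2-Y_1)^2\ge\frac12(Lh)^2-Ch_0^2$ and $\varphi\le\varphi(x,0)$, identity (\ref{factor}) gives
\begin{equation}\label{D}
D\ge\frac12\|\varphi Lh\|^2-CX^2+2\int_\Omega(c_2-c_1)\Big(\int_0^TY_1\varphi^2h_{tt}\,dt\Big)dx .
\end{equation}

Integrate by parts in the inner integral. We have $h_t(x,0)=0$ and $|(Y_1\varphi^2)_t|\le C\lambda\varphi^2$. So, by (\ref{rho}),
\[
\Big|\int_0^TY_1\varphi^2h_{tt}\,dt\Big|\le C\varphi(x,0)\Big((|h_t|\rho)(x,T)+\lambda\int_0^T|h_t|\rho\,dt\Big).
\]
By the Cauchy--Schwarz inequality, the last term of (\ref{D}) is therefore at least $-C\lambda^{1/2}X[h]$. To estimate $X$, use $|\rho_t|\le C\lambda\rho$ and $2|hh_t|\le\lambda h^2+\lambda^{-1}h_t^2$:
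\begin{align*}
X^2&=\int_\Omega(h\rho)^2(x,T)\,dx-\int_{Q_T}\partial_t(h^2\rho^2)\,dxdt\\
&\le\lambda^{-3}E_h(T)+C\int_{Q_T}(\lambda h^2+\lambda^{-1}h_t^2)\rho^2dxdt\le C\lambda^{-2}[h]^2 .
\end{align*}
Thus, $D\ge\frac12\|\varphi Lh\|^2-C\lambda^{-1/2}[h]^2$.

Apply Theorem 1 with $c=c_2$ and set $C_0=1/(4C_1)$. For large $\lambda$ we obtain
\begin{equation}\label{end}
D\ge C_0[h]^2-\tfrac12E_h(T).
\end{equation}
Since $\rho(x,T)\le e^{-\lambda N}$, for large $\lambda$ we also have
\[
E_h(T)\le C\lambda^3e^{-2\lambda N}\|h\|^2_{H^6(Q_T)}\le2C_0e^{-\lambda N}\|h\|^2_{H^6(Q_T)}\le\alpha\|h\|^2_{H^6(Q_T)} .
\]
This proves (\ref{main}), because $\rho=\varphi$ in $Q_{T_*}$. If $T\ge2T_0$, then $E_h(T)$ is not subtracted in (\ref{end}), and any $\alpha\ge0$ will do. Finally, in $P_d$ we have $\eta t^2<M<\eta T_*^2$ and $\varphi^2\ge e^{2\lambda d}$, which gives (\ref{main2}). $\square$

\section{Proof of Proposition 1}

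We use an exact solution whose product with $\varphi$ concentrates inside of $Q_T$. This is the mechanism behind the classical necessary conditions for Carleman estimates \cite[Chapter VIII]{H}. In this section $C$ denotes positive numbers independent of $\lambda$.

Let $r=|x|\in[0.9,1.1]$, $c=A(0)=4(2-r)^{-4}$ and $L=c\partial_t^2-\Delta$. Then $1<c<7$ and $x\cdot\nabla c>0$ in $\overline\Omega$, so $0$ is an interior point of $G$. If $h\in C_0^\infty(Q_T)$, then $\varepsilon h\in G$ for small $\varepsilon$, and $Y(\varepsilon h)=\varepsilon Lh$. Hence the inequality in question would imply
\begin{equation}\label{false}
C_0\lambda^3\|\varphi h\|^2\le\|\varphi Lh\|^2+C_0e^{-\lambda N}\|h\|^2_{H^6(Q_T)},\qquad h\in C_0^\infty(Q_T).
\end{equation}
The function
\[
u=\frac{2-r}{r}\exp\Big(\lambda\Big(t-\frac2{2-r}\Big)\Big)
\]
satisfies $(ru)_{rr}=\lambda^2c\,ru$, that is, $Lu=0$. Moreover,
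\[
\varphi u=\frac{2-r}re^{\lambda\Phi},\qquad\Phi=r^2-\frac2{2-r}+t-\eta t^2 .
\]
The point $r=1$, $t=t_0=1/(2\eta)$ is critical for $\Phi$, with the value $\Phi_0=1/(4\eta)-1>-1$. Also $\Phi_{rr}=2-4(2-r)^{-3}\le-1$, $\Phi_{rt}=0$ and $\Phi_{tt}=-2\eta$. So $\Phi_0-\Phi$ lies between two positive multiples of $(r-1)^2+(t-t_0)^2$. Consequently, the integral of $\varphi^2u^2$ over any fixed neighborhood of $((1,0,0),t_0)$ in $Q_T$ lies between two positive multiples of $\lambda^{-1}e^{2\lambda\Phi_0}$.

The assumption on $N$ gives $T>1/\eta$. Take $h=\chi u$, where $\chi\in C_0^\infty(\Omega\times(0,1/\eta))$ is fixed and equals $1$ near $((1,0,0),t_0)$. Since $Lu=0$, we have $|Lh|\le C\lambda u$. Hence
\[
\lambda^3\|\varphi h\|^2\ge C^{-1}\lambda^2e^{2\lambda\Phi_0},\qquad
\|\varphi Lh\|^2\le C\lambda e^{2\lambda\Phi_0},
\]
\[
e^{-\lambda N}\|h\|_{H^6(Q_T)}^2\le C\lambda^{12}e^{\lambda(2/\eta-N)}\le C\lambda^{12}e^{-2\lambda}\le Ce^{2\lambda\Phi_0}.
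\]
These bounds contradict (\ref{false}) for all large $\lambda$. $\square$

\end{document}
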